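\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{setup}[thm]{}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[A theorem of Tits type for arbitrary groups]{A theorem of Tits type for arbitrary automorphism groups of compact K\"ahler manifolds}
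\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the rank bound in Zhang's theorem of Tits type from solvable groups to all groups of automorphisms of a compact K\"ahler manifold. Each non-compact simple factor of the Zariski closure on cohomology uses up an explicit number of dimensions. This number is optimal for every split and every complex simple Lie algebra.
\end{abstract}

\maketitle

\section{Introduction}

D.-Q.~Zhang \cite{Z} proved that a group of automorphisms of an $n$-dimensional compact K\"ahler manifold either contains $\Z*\Z$, or has a finite-index subgroup which, modulo its elements of null entropy, is free abelian of rank at most $n-1$. The first alternative says nothing about $n$. In this note we prove one inequality which governs both alternatives.

For $G\le\Aut(X)$, let $G^*$ be the induced group on $H^*(X,\R)$, and let $L$ be the identity component of the real Zariski closure of $G^*$. A reductive Levi subalgebra of $\operatorname{Lie}(L)$ has the form
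$$\mathfrak c\oplus\fz\oplus\fg_1\oplus\cdots\oplus\fg_k,$$
where $\mathfrak c$ generates a compact group, $\fz$ is central and diagonalizable over $\R$, and the $\fg_i$ are simple and non-compact. Put $r:=\dim\fz$, and let $H_i$ be the adjoint group of $\fg_i$.

\begin{theorem}\label{ThA}
Let $X$ be a compact K\"ahler manifold of dimension $n\ge2$ and let $G$ be any subgroup of $\Aut(X)$.
\begin{itemize}
\item[(1)] With the integers $\delta(\fg)$ defined below,
\begin{equation}\label{main}
\delta(\fg_1)+\cdots+\delta(\fg_k)+\max\{0,\,r+1-k\}\ \le\ n .
\end{equation}
If $\kappa:=\max\{0,\kappa(X),\kappa(X,-K_X)\}<n$, then the right-hand side can be lowered to $n-\kappa$.
\item[(2)] The finite-index subgroup $G^*\cap L$ of $G^*$ has a homomorphism to $\R^r\times H_1\times\cdots\times H_k$ with discrete image, whose kernel consists of elements of null entropy.
\item[(3)] If $k\ge1$, then $G$ contains $\Z*\Z$. If $k=0$, then $G^*$ is virtually solvable, and $G$ has a normal subgroup $G_1$ of index at most $n!$ whose elements of null entropy form a normal subgroup $N(G_1)$, with $G_1/N(G_1)$ free abelian of rank $\le r\le n-1$.
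\end{itemize}
\end{theorem}

For an irreducible root system $\Phi$, define $d(\Phi)$ by the table
$$\begin{array}{c|cccccccccc}
\Phi&A_\ell&B_\ell&C_\ell&D_\ell&BC_\ell&G_2&F_4&E_6&E_7&E_8\\ \hline
d(\Phi)&\ell+1&2\ell+1&2\ell&2\ell&2\ell+1&7&26&27&56&248
\end{array}$$
where $\ell\ge3$ for $B_\ell$, $\ell\ge2$ for $C_\ell$, and $\ell\ge4$ for $D_\ell$. If $\fg$ is $\fso(p,q)$, $\fsu(p,q)$ or $\fsp(p,q)$ with $3\le p<q$, put
$$\delta(\fg):=\min\{p+q,\,2^p\}.$$
For every other non-compact simple $\fg$, put $\delta(\fg):=d(\Phi)$, where $\Phi$ is the restricted root system of $\fg$.

Call $\fg$ \emph{standard} if it is split, or complex, or $\fsu(p,p)$, or $\fsu(p,p+1)$, or if it is $\fso(p,q)$ or $\fsu(p,q)$ with $3\le p<q$ and $p+q\le2^p$. In these cases $\delta(\fg)$ is the least dimension of a non-trivial complex representation of $\fg$.

\begin{theorem}\label{ThB}
Let $\fg_1,\dots,\fg_k$ $(k\ge1)$ be standard.
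\begin{itemize}
\item[(1)] They are the non-compact simple factors attached to some group of automorphisms of an $n$-dimensional compact K\"ahler manifold if and only if $n\ge\sum\delta(\fg_i)$.
\item[(2)] If $\fg_1=\cdots=\fg_k$ is split, then equality in \eqref{main} occurs for every $r\le k-1$.
\item[(3)] Attach the same data to a semigroup of surjective endomorphisms of $X$. Then $\sum\delta(\fg_i)+\max\{0,r-k\}\le n$, whether or not the factors are standard. For standard factors, equality occurs for every $r\ge0$.
\end{itemize}
\end{theorem}

For $g\in\Aut(X)$ and a K\"ahler class $\omega$, the \emph{dynamical degrees} are
$$d_p(g)=\lim_{j\to\infty}\Big(\int_X (g^{*j}\omega)^p\,\omega^{n-p}\Big)^{1/j},$$
and the entropy is $h(g)=\max_p\log d_p(g)$ by \cite{Gr}, \cite{Yo}. Let $\fa=\fz\oplus\fa_1\oplus\cdots\oplus\fa_k$, where $\fa_i$ is a Cartan subspace of $\fg_i$. The integer $n$ enters \eqref{main} as the number of linear forms in the next statement.

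\begin{theorem}\label{ThC}
In the situation of Theorem $\ref{ThA}$ there is a multiset $\{\lambda_1,\dots,\lambda_n\}\subset\fa^*$ which spans $\fa^*$, has sum zero, is stable under the Weyl group, and has the following property. If $g\in G$ and the hyperbolic part of $g^*$ is $L$-conjugate to $e^a$ with $a\in\fa$, then $\log d_p(g)$ is the sum of the $p$ largest numbers $\lambda_i(a)$.
\end{theorem}

The main tools are the quasi nef sequences of \cite{Z}, the Hodge index argument of Dinh--Sibony \cite[\S3]{DS}, and the mixed Hodge--Riemann relations of \cite{CKS}, \cite{Cat}. We phrase them in the language of Lorentzian polynomials \cite{BH}, \cite{BL}.

\begin{remark}
$ $
\begin{itemize}
\item[(1)] The case $k=0$ of Theorem \ref{ThA} recovers \cite[Theorem 1.1]{Z}. There the bound $n-1$ is attained, by \cite[Example 4.5]{DS}.
\item[(2)] We have $\delta(\fg)\ge\operatorname{rank}_\R\fg+1$, and $\delta(\fg)\ge2\operatorname{rank}_\R\fg$ unless $\Phi=A_\ell$ with $\ell\ge2$. So \eqref{main} is much stronger than a bound on the real rank. A split factor of type $E_8$ has rank $8$, but it first occurs in dimension $248$. The algebra $\fso(10,1000)$ has rank $10$, and first occurs in dimension $1010$.
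\item[(3)] Nothing is assumed about the size of $G^*$ in $L$. For instance, $G^*$ may be a free group of infinite covolume.
\item[(4)] We do not determine the optimal contribution of a general non-standard factor; see Question \ref{Q1}. Nor do we claim that equality in \eqref{main} occurs for all $(r,\fg_1,\dots,\fg_k)$.
\end{itemize}
\end{remark}

\noindent{\bf The difficulties in the non-solvable case.}
The group $L$ need not preserve the K\"ahler cone, so we work in a larger cone (Lemma \ref{cone}). More seriously, $L$ need not have a non-trivial $n$-dimensional representation: a generic Enriques surface gives the factor $\fso(1,9)$. Hence \eqref{main} cannot be read off from linear algebra. Weyl symmetry counts only the extremal $\lambda_i$. It misses the zero weights and the root multiplicities, and it does not explain why the contributions add up. We obtain these from the Hodge index theorem, through substitutes for a composition series (Lemma \ref{blocks}) and for root strings (Lemmas \ref{string} and \ref{mult}).

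Abelian groups were treated in \cite{DS}, and the solvable case was developed further in \cite{CWZ}, \cite{DHZ} and \cite{DLOZ}. The closest earlier work on non-solvable groups is that of Cantat \cite{Can} and Cantat--Zeghib \cite{CZ}. They show that a lattice in a simple group of real rank $\ell\ge2$, acting with infinite image on cohomology, requires $n\ge\ell+1$, and they classify the case of equality. The idea of applying the Hodge index theorem to weight vectors of a split torus is taken from \cite[\S5]{CZ}.

\section{Proof of Theorems \ref{ThA}, \ref{ThB} and \ref{ThC}}

\begin{setup}\label{Lor}
{\bf Lorentzian forms.}
Let $V$ be a finite-dimensional real vector space and $C\subset V$ a non-empty open convex cone. An \emph{$m$-form} is a symmetric $m$-linear form $Q$ on $V$; a $0$-form is a number. For $x\in V$, let $xQ$ be the $(m-1)$-form $Q(x,\dots)$, with $xQ=0$ if $m=0$. Linear automorphisms act on forms so that $g(xQ)=(gx)(gQ)$. We write $Q\ge0$ if $Q$ is non-negative on $C^m$.

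We call $Q$ \emph{Lorentzian} if it is positive on $C^m$ and, when $m\ge2$, the bilinear form $\alpha_3\cdots\alpha_mQ$ has exactly one positive eigenvalue for all $\alpha_i\in C$. A vector $x$ is \emph{$Q$-nef} if $xQ$ lies in the closure of $\{\alpha Q:\alpha\in C\}$. The $Q$-nef vectors form a closed convex cone, and they are $yQ$-nef for every $y$.

If $Q$ is Lorentzian, $x$ is $Q$-nef and $xQ\ne0$, then $xQ$ is Lorentzian. Indeed, having at most one positive eigenvalue is a closed condition. Also, a nonzero form which is $\ge0$ is positive on $C$, because $\alpha-\e\beta\in C$ for $\alpha,\beta\in C$ and small $\e>0$.
\end{setup}

Part (1) of the next lemma is a variant of \cite[Corollaries 3.2 and 3.5]{DS}. Part (3) is the reverse Khovanskii--Teissier inequality; see \cite{LX}.

\begin{lemma}\label{pre}
Let $Q$ be a Lorentzian $m$-form, and let $u$ be $Q$-nef with $uQ\ne0$.
\begin{itemize}
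\item[(1)] If $v\in V$, $uvQ=0$ and $v^2Q\ge0$, then $vQ\in\R\,uQ$.
\item[(2)] If $\alpha$ is $Q$-nef and $\alpha^MQ\ne0$ with $M\ge1$, then $u\alpha^{M-1}Q\ne0$.
\item[(3)] If $m=2$ and $\alpha,\beta\in C$, then $Q(\alpha,\alpha)Q(u,\beta)\le2Q(u,\alpha)Q(\alpha,\beta)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) This is clear if $m=1$. Otherwise, for $\omega\in C$ put $q=\omega^{m-2}Q$ and $c(\omega)=v\omega^{m-1}Q/u\omega^{m-1}Q$. The vector $w=v-c(\omega)u$ is $q$-orthogonal to $\omega$, and $q(w,w)\ge0$. Since $q$ is negative semi-definite on $\omega^\perp$, we get $w\in\ker q$. This says that the differential of $c$ vanishes at $\omega$. So $c$ is constant, and $vQ=c\,uQ$.

(2) Take $i$ maximal with $u\alpha^iQ\ne0$. By (1) applied to $\alpha^iQ$, the form $\alpha^{i+1}Q$ is a multiple of $u\alpha^iQ$. Hence $\alpha^{i+2}Q=0$, and $i\ge M-1$.

(3) Write $u=a\alpha+u'$ and $\beta=b\alpha+\beta'$ with $u',\beta'\perp\alpha$. Then $a,b\ge0$, $-Q(u',u')\le a^2Q(\alpha,\alpha)$ and $-Q(\beta',\beta')\le b^2Q(\alpha,\alpha)$. The Cauchy--Schwarz inequality on $\alpha^\perp$ gives $Q(u,\beta)\le2ab\,Q(\alpha,\alpha)$.
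\end{proof}

\begin{setup}\label{qn}
{\bf Quasi nef sequences and their weights.}
Let an abelian Lie algebra $\fa$ act diagonalizably on $V$, with $e^aC=C$ for all $a\in\fa$. Let $Q$ be a Lorentzian $m$-form which is \emph{semi-invariant}, that is, the line $\R Q$ is stable. Adapting \cite[2.2]{Z}, we call weight vectors $x_1,\dots,x_j$ a \emph{quasi nef sequence} if, with $Q_i:=x_1\cdots x_iQ$, each $x_i$ is $Q_{i-1}$-nef and $Q_j\ne0$. The sequence is \emph{complete} if $j=m$.

Fix $a\in\fa$ on which the weights of $V$ take distinct values. Let $\alpha$ be $Q$-nef with $\alpha Q\ne0$. Among the weight components $\alpha_\lambda$ with $\alpha_\lambda Q\ne0$, the one with $\lambda(a)$ maximal is the \emph{leading component} of $\alpha$ for $Q$. It is $Q$-nef, because
\begin{equation}\label{lead}
\alpha_\lambda Q=\lim_{t\to+\infty}e^{-t\lambda(a)}(e^{ta}\alpha)Q .
\end{equation}
In particular, every quasi nef sequence can be completed.
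\end{setup}

\begin{lemma}\label{wt}
In the situation of $\ref{qn}$ the following hold.
\begin{itemize}
\item[(1)] All complete quasi nef sequences have the same multiset of weights, denoted $\Lambda(Q)$. Its sum is minus the weight of $Q$.
\item[(2)] Let $x_1,\dots,x_j$ be a quasi nef sequence, and let $z$ be a $Q$-nef weight vector with $zQ\ne0$. If the weight of $z$ differs from those of all the $x_i$, then $zQ_j\ne0$.
\item[(3)] Let $a\in\fa$ and $\omega\in C$, and let $\sigma_p$ be the sum of the $p$ largest numbers $\lambda(a)$, $\lambda\in\Lambda(Q)$. Then $(e^{ta}\omega)^p\omega^{m-p}Q\asymp e^{t\sigma_p}$ for $t\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We use induction on $m$. Let $x$ and $y$ be the first terms of two complete sequences. If $xyQ\ne0$, then both multisets consist of the weights of $x$ and $y$ together with $\Lambda(xyQ)$. If $xyQ=0$, then $xQ$ and $yQ$ are proportional by Lemma \ref{pre} (1), so $x$ and $y$ have the same weight and $\Lambda(xQ)=\Lambda(yQ)$. The last assertion holds because $Q_m$ is a nonzero number, and so has weight zero.

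(2) If $zQ_{i-1}\ne0$ and $zQ_i=0$, then $zQ_{i-1}$ is proportional to $x_iQ_{i-1}$ by Lemma \ref{pre} (1). So $z$ and $x_i$ have the same weight.

(3) By (1), $\Lambda(Q)$ is compatible with restriction to subalgebras. So we may take $\fa=\R a$ and regard weights as numbers. We use induction on $m$. Let $x$ be the leading component of $\omega$, of weight $\lambda$. Put
$$\omega_t=e^{ta}\omega,\qquad u_p=\omega_t^p\omega^{m-p}Q,\qquad v_p=x\,\omega_t^p\omega^{m-1-p}Q .$$
Choose $\e>0$ with $\omega-\e x\in C$. Then $\omega_t-\e e^{t\lambda}x\in C$, so $u_p\ge\e e^{t\lambda}v_{p-1}$. For $p\ge2$, Lemma \ref{pre} (3) applied to $\omega_t^{p-2}\omega^{m-p}Q$ gives $u_pv_{p-2}\le2v_{p-1}u_{p-1}$. Hence
$$u_p/v_{p-1}\le2^{p-1}u_1/v_0=O(e^{t\lambda}).$$
Thus $u_p\asymp e^{t\lambda}v_{p-1}$. If $m\ge2$, then $\e v_1\le u_1=O(e^{t\lambda})$, so by induction no element of $\Lambda(xQ)$ exceeds $\lambda$. The assertion now follows from that for $xQ$.
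\end{proof}

\begin{setup}\label{bl}
{\bf Blocks.}
Let $\fs=\fz\oplus\fg_1\oplus\cdots\oplus\fg_k$ act on $V$, where $\fz$ is central and acts diagonalizably, and the $\fg_i$ are simple and non-compact. Suppose that the connected group $S\subset\GL(V)$ generated by $\fs$ preserves $C$. Let $\fa=\fz\oplus\bigoplus\fa_i$ as before, let $W$ be the Weyl group, and let $\fn$ be the sum of the positive restricted root spaces. Lengths refer to a $W$-invariant inner product on $\fa^*$. If $Q$ is an $S$-semi-invariant Lorentzian form, then $\Lambda(Q)$ is $W$-stable, since the normalizer of $\fa$ permutes the quasi nef sequences.

Suppose that $V$ is spanned by $Sx$, where $x$ is a $Q$-nef vector of weight $\lambda$ with $xQ\ne0$ and $\fn x=0$. Then we call $\Lambda(Q)$ a \emph{block with highest weight $\lambda$}. It contains $W\lambda$. It lies in the convex hull of $W\lambda$, as all the weights of $V$ do.
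\end{setup}

\begin{lemma}\label{blocks}
Let $Q$ be an $S$-semi-invariant Lorentzian $m$-form on $V$, with $m\ge1$.
\begin{itemize}
\item[(1)] There is a $Q$-nef weight vector $x$ with $xQ\ne0$ and $\fn x=0$.
\item[(2)] For every such $x$ we have $\Lambda(Q)=\Lambda(Q')\sqcup\Lambda(Q'')$, where $\Lambda(Q')$ is a block whose highest weight is the weight of $x$, and $Q''$ is an $S$-semi-invariant Lorentzian form on $V$.
\end{itemize}
Consequently $\Lambda(Q)$ is a disjoint union of blocks.
\end{lemma}

\begin{proof}
(1) Let $V_1$ be an $\fs$-stable complement to $\{v:vQ=0\}$. Choose $a$ as in \ref{qn}, and positive on the positive roots. Let $\lambda$ be the weight of $V_1$ with $\lambda(a)$ maximal. Choose $\omega\in C$ whose component $x$ in $(V_1)_\lambda$ is nonzero. Then $\fn x=0$, $xQ\ne0$, and $x$ is $Q$-nef by \eqref{lead}.

(2) Let $U$ be the span of $Sx$, and let $C_U$ be the interior in $U$ of the convex cone generated by $Sx$. The elements of $C_U$ are $Q$-nef. Let $M\ge1$ be maximal such that $u_1\cdots u_MQ\ne0$ for some $u_i\in U$. We may take these $u_i$ in $C_U$. Since $\alpha-\e u_i\in C_U$ for $\alpha\in C_U$ and small $\e$, it follows that $\alpha_1\cdots\alpha_MQ\ne0$ for all $\alpha_i\in C_U$.

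For $\alpha\in C_U$ and $v\in U$, Lemma \ref{pre} (1) applied to $\alpha^{M-1}Q$ gives $v\alpha^{M-1}Q\in\R\,\alpha^MQ$. So the line $\R\,\alpha^MQ$ has zero derivative in $\alpha$, and is constant. Let $Q''$ be a Lorentzian form spanning it. By polarization,
$$u_1\cdots u_MQ=Q'(u_1,\dots,u_M)\,Q''\qquad(u_i\in U)$$
for an $M$-form $Q'$ on $U$. This identity shows that $Q''$ and $Q'$ are semi-invariant. The form $Q'$ is positive on $C_U$, and is a positive multiple of the restriction of $\omega^{m-M}Q$ for $\omega\in C$. Hence it is Lorentzian with respect to $C_U$. The vector $x$ lies in the closure of $C_U$, and $xQ'\ne0$ by Lemma \ref{pre} (2). So $\Lambda(Q')$ is a block.

Fix $\alpha\in C_U$. For $0\le i<M$, let $x_{i+1}\in U$ be the leading component of $\alpha$ for $Q_i=x_1\cdots x_iQ$. This is possible, since Lemma \ref{pre} (2) gives $\alpha^{M-i}Q_i\ne0$ inductively for all $i\le M$. Then $Q_M$ is a positive multiple of $Q''$. By \eqref{lead}, $x_{i+1}Q_i$ is a limit of forms $\beta Q_i$ with $\beta\in C_U$. Therefore $x_1,\dots,x_M$ is quasi nef for $Q$, and is complete and quasi nef for $Q'$. Lemma \ref{wt} (1) concludes the proof.
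\end{proof}

\begin{lemma}\label{string}
Let $\fs=\fz\oplus\fsl_2(\R)$, with positive root $\gamma$. Let $\Lambda(Q)$ be a block whose highest weight $\lambda$ has multiplicity one in it. Then $\nu:=\lambda(\gamma^\vee)$ is even, and
$$\Lambda(Q)=\{\lambda,\ \lambda-2\gamma,\ \lambda-4\gamma,\ \dots,\ \lambda-\nu\gamma\}.$$
\end{lemma}

\begin{proof}
Let $x$ be as in \ref{bl}. We have $x^2Q=0$, since otherwise $x,x$ would be a quasi nef sequence. Let $f$ be a root vector for $-\gamma$. Put $x_i=f^ix/i!$ and $x(s)=e^{sf}x=\sum_{i=0}^{\nu}s^ix_i$. The vectors $x(s)$ are $Q$-nef, they span $V$, and $x(s)^2Q=0$.

Evaluated on elements of $C$, the form $x(s_1)\cdots x(s_j)Q$ gives a non-negative polynomial in the $s_i$, which vanishes when two of the variables agree. Hence
\begin{equation}\label{vdm}
x(s_1)\cdots x(s_j)Q=\prod_{a<b}(s_a-s_b)^2\cdot\Psi_j(s_1,\dots,s_j),
\end{equation}
where $\Psi_j$ is a symmetric polynomial with values in forms. Put $Q_0=Q$ and $Q_j=\Psi_j(0,\dots,0)$. Comparing \eqref{vdm} for $j$ and $j+1$, we get
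\begin{equation}\label{osc}
x(s)Q_j=s^{2j}\,\Psi_{j+1}(0,\dots,0,s).
\end{equation}
Thus $x_iQ_j=0$ for $i<2j$, and $Q_{j+1}=x_{2j}Q_j=\lim_{s\to0}s^{-2j}x(s)Q_j$. So if $Q_j\ne0$, then $x_0,x_2,\dots,x_{2j-2}$ is a quasi nef sequence, and $Q_j$ has $\gamma^\vee$-weight $j(\nu-2j+2)$.

Since $Q$ is $\fsl_2$-invariant, $e^{tf}\Psi_j(s_1,\dots,s_j)=\Psi_j(s_1+t,\dots,s_j+t)$. Differentiating at the origin, and using symmetry and \eqref{osc}, we obtain
$$fQ_j=j\,x_{2j-1}Q_{j-1}.$$

We claim that if $j\ge1$, $Q_j\ne0$ and $\nu>2j-2$, then $Q_{j+1}\ne0$. Indeed, $Q_j$ has positive weight in a finite-dimensional $\fsl_2$-module, so $fQ_j\ne0$. The coefficients of $s^{4j-3}$ and $s^{4j-2}$ in $x(s)^2Q_{j-1}=0$ give
$$x_{2j-2}\,x_{2j-1}Q_{j-1}=0,\qquad x_{2j-1}^2Q_{j-1}=-2Q_{j+1}.$$
If $Q_{j+1}=0$, then Lemma \ref{pre} (1) shows that $fQ_j$ is a multiple of $Q_j$. This is impossible, as their weights differ. The claim is proved.

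Let $j\ge1$ be minimal with $\nu\le2j-2$. By the claim $Q_j\ne0$. So $x_{2j-2}\ne0$, and $\nu=2j-2$. For $j+1$ variables, the left side of \eqref{vdm} has degree at most $\nu<2j$ in each variable, so it vanishes. Hence $Q$ is a $j$-form, and the sequence $x_0,x_2,\dots,x_\nu$ is complete.
\end{proof}

In the next two lemmas, $\fg$ is simple and non-compact, and $\Lambda=\Lambda(Q)$ is a block for $\fz\oplus\fg$ whose highest weight $\lambda$ is nonzero on $\fg$. The center acts by scalars, so we may and do assume $\fz=0$. Let $x$ be as in \ref{bl}. Cardinalities are counted with multiplicity.

\begin{lemma}\label{root}
If $\Phi$ is the restricted root system of $\fg$, then $|\Lambda|\ge d(\Phi)$.
\end{lemma}

\begin{proof}
Let $o$ be the least size of a nonzero $W$-orbit. Then $o=d(\Phi)$ for the types $A$, $C$, $D$, $E_6$, $E_7$, and these cases are done. For $B_\ell$, $BC_\ell$, $G_2$, $F_4$, $E_8$ we have $o=2\ell,\,2\ell,\,6,\,24,\,240$ respectively, so $2o\ge d(\Phi)$. We may therefore assume that the nonzero elements of $\Lambda$ are those of $W\lambda$, each with multiplicity one.

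Each positive root $\gamma$ gives a subalgebra $\fa+\fsl_2(\R)$ of $\fg$. Apply Lemma \ref{blocks} (2) to this subalgebra and $x$, and then Lemma \ref{string}. We find that $\mu:=\lambda/2$ is integral on all coroots, and that $2(\mu-\gamma)\in\Lambda$ whenever $\mu(\gamma^\vee)\ge1$.

Suppose that $\mu(\gamma^\vee)\le1$ for all $\gamma$. Among our five types, this happens only for the spin weight of $B_\ell$. Then $|\Lambda|\ge2^\ell\ge2\ell+1$.

Otherwise $\mu(\gamma^\vee)\ge2$ for some $\gamma$. Then $\mu-\gamma$ is shorter than $\mu$, so it is zero. Thus $\mu$ is a root and $0\in\Lambda$. This settles $B_\ell$, $BC_\ell$ and $G_2$. It remains to show that $0$ has multiplicity at least $8$ for $E_8$, and at least $2$ for $F_4$.

In these two cases $\fg$ contains a split subalgebra with Cartan subalgebra $\fa$ and root system $\Phi$; see \cite[Th\'eor\`eme 7.2]{BT}. We decompose $\Lambda$ into blocks for a smaller subalgebra containing $\fa$, with Weyl group $W'$. If such a block contains a nonzero element $\chi$, then its highest weight $\lambda'$ lies in $W'\chi$. Indeed, $\chi$ lies in the convex hull of $W'\lambda'$, and $|\lambda'|\le|\chi|$.

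For $E_8$, take eight mutually orthogonal roots $\gamma_i$ and the corresponding subalgebra $\fsl_2(\R)^8$. The elements $2\gamma_i$ lie in eight different blocks, with highest weights $\pm2\gamma_i$. Each of these blocks contains $0$, by Lemmas \ref{blocks} (2) and \ref{string}.

For $F_4$, take a subsystem of type $A_2$ consisting of roots of length $|\mu|$. It is closed, so it gives a subalgebra $\fa+\fsl_3(\R)$. Some block $\Lambda(Q')$ for this subalgebra consists of the doubles of the six roots, and of zeros. Restricted to the principal $\fsl_2$ of $\fsl_3(\R)$, its nonzero elements become
$$8,\ 4,\ 4,\ -4,\ -4,\ -8 .$$
Decompose $\Lambda(Q')$ into blocks for this $\fsl_2$. By Lemma \ref{string}, the block containing $8$ is $\{8,4,0,-4,-8\}$. The block containing the other $4$ is then $\{4,0,-4\}$. So $0$ occurs at least twice.
\end{proof}

\begin{lemma}\label{mult}
If $\fg$ is $\fso(p,q)$, $\fsu(p,q)$ or $\fsp(p,q)$ with $3\le p<q$, then $|\Lambda|\ge\min\{p+q,2^p\}$.
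\end{lemma}

\begin{proof}
The subalgebra $\fso(p,q)=\bigwedge^2\R^{p,q}$ of $\fg$ has the same $\fa$ and $W$. Choose a basis of $\R^{p,q}$ consisting of hyperbolic pairs $v_{\pm i}$ of weights $\pm\e_i$ $(1\le i\le p)$, and of mutually orthogonal vectors $w_1,\dots,w_{q-p}$ of weight zero. Write $\lambda=\sum c_i\e_i$ with $c_1\ge\cdots\ge c_p\ge0$. If $c_1=c_p$, then $|W\lambda|=2^p$. So assume $c_1>c_p$.

Let $j\ge1$ be maximal with $Q_1:=x^jQ\ne0$, and put $Q_0=x^{j-1}Q$. For $w$ in the span of $v_p,w_1,\dots,w_{q-p}$, put $f_w=v_{-1}\wedge w$ and $y(w)=f_w^2x$. The coefficients of $s$ and $s^2$ in $(e^{sf_w}x)^{j+1}Q=0$ give
\begin{equation}\label{two}
(f_wx)Q_1=0,\qquad y(w)Q_1=-j\,(f_wx)^2Q_0 .
\end{equation}
Hence $y(w)Q_1=\lim_{s\to0}2s^{-2}(e^{sf_w}x)Q_1$, and $y(w)$ is $Q_1$-nef.

The element $f=f_{v_p}$ is a root vector for $\e_p-\e_1$, and $Q_1$ has positive weight $j(c_1-c_p)$ on $(\e_1-\e_p)^\vee$. So $fQ_1=j(fx)Q_0$ is nonzero, and it is not a multiple of $Q_1$. By \eqref{two} and Lemma \ref{pre} (1), we get $y(v_p)Q_1\ne0$. In particular $f^2x\ne0$, so $c_1\ge c_1-c_p\ge2$.

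The vectors $y(w_i)$ have weight $\lambda-2\e_1$. We show by induction that
$$\Theta_i:=y(w_1)\cdots y(w_i)Q_1\ne0\qquad(0\le i\le q-p).$$
Suppose that $\Theta_{i-1}\ne0$ and $\Theta_i=0$. The element $\xi=v_p\wedge w_i$ lies in $\fn$. It kills $x$, $v_{-1}$, $v_p$ and the $w_l$ with $l\ne i$, and it maps $w_i$ to a nonzero multiple of $v_p$. Therefore $e^{t\xi}$ fixes $\Theta_{i-1}$, and $e^{t\xi}y(w_i)=y(e^{t\xi}w_i)$. It follows that $y(w_i+tv_p)\Theta_{i-1}=0$ for all $t$. The coefficient of $t^2$ gives $y(v_p)\Theta_{i-1}=0$. But $y(v_p)$ has weight $\lambda-2\e_1+2\e_p$, so this contradicts Lemma \ref{wt} (2) for $Q_1$.

Thus $\lambda-2\e_1$ has multiplicity at least $q-p$ in $\Lambda$. It is shorter than $\lambda$, because $c_1\ge2$. Hence $|\Lambda|\ge|W\lambda|+q-p\ge p+q$.
\end{proof}

\begin{lemma}\label{count}
In the situation of $\ref{bl}$, let $Q$ be an $S$-semi-invariant Lorentzian $m$-form, with $m\ge1$, such that $\Lambda(Q)$ spans $\fa^*$. Put $r=\dim\fz$. Then
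$$\sum\delta(\fg_i)+\max\{0,r-k\}\le m .$$
If $Q$ is $S$-invariant, then $r$ can be replaced by $r+1$.
\end{lemma}

\begin{proof}
Write $\Lambda(Q)$ as a disjoint union of $b$ blocks. For a block $B$ with highest weight $\lambda$, put $I(B)=\{i:\lambda|_{\fa_i}\ne0\}$. We first show that
\begin{equation}\label{add}
|B|\ge\sum\nolimits_{i\in I(B)}\delta(\fg_i).
\end{equation}
Assume $I(B)\ne\emptyset$, and take $i\in I(B)$ with $\delta(\fg_i)$ maximal. Lemma \ref{blocks} (2) for the subalgebra $\fa+\fg_i$ gives a block $B'\subset B$ with highest weight $\lambda$. We have $|B'|\ge\delta(\fg_i)$ by Lemmas \ref{root} and \ref{mult}. All elements of $B'$ agree with $\lambda$ on $\fa_j$ for $j\ne i$. So the Weyl groups of the other factors in $I(B)$ produce at least $2^{|I(B)|-1}\ge|I(B)|$ pairwise disjoint translates of $B'$ inside $B$. This proves \eqref{add}.

The elements of $B$ vanish on $\fa_i$ for $i\notin I(B)$, and they have a common restriction $c_B$ to $\fz$. Since $\Lambda(Q)$ spans $\fa^*$, every $i$ belongs to some $I(B)$, and the $c_B$ span $\fz^*$. So $b\ge r$. If $Q$ is invariant, then $\sum|B|\,c_B=0$ by Lemma \ref{wt} (1), so $b\ge r+1$.

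For each $i$ choose one block $B$ with $i\in I(B)$. At most $k$ blocks are chosen, and by \eqref{add} they have at least $\sum\delta(\fg_i)$ elements in total. Each of the other blocks has at least one element. Hence $m\ge\sum\delta(\fg_i)+\max\{0,b-k\}$.
\end{proof}

\begin{setup}\label{geo}
{\bf An invariant cone.}
We return to $X$. Put $R^p=H^{p,p}(X,\R)$, $R=\bigoplus R^p$ and $V=R^1$, and let $P(\alpha_1,\dots,\alpha_n)=\int_X\alpha_1\cdots\alpha_n$. For $\alpha\in V$ and $0\le p\le n/2$, put
$$D_p(\alpha)=\big|\det(\alpha^{n-2p}:R^p\to R^{n-p})\big|,\qquad D=\prod\nolimits_pD_p,$$
with respect to fixed bases. Let $C$ be the connected component of $\{D\ne0\}$ which contains the K\"ahler cone. It is stable under $G^*$. It is also stable under every connected group of automorphisms of the graded ring $R$.
\end{setup}

We claim no novelty for the next lemma. Its proof is the classical curvature computation for the Hodge bundles of a nilpotent orbit, written with the $\fsl_2$-triples of \cite{LL}.

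\begin{lemma}\label{cone}
The cone $C$ is convex, and $P$ is Lorentzian with respect to $C$.
\end{lemma}

\begin{proof}
By continuity, each $\alpha\in C$ satisfies the Hodge--Riemann relations on $R$. Let $e$ be multiplication by $\alpha$, let $\eta$ act as $2p-n$ on $R^p$, and complete these to an $\fsl_2$-triple $(e,\eta,f)$. By the uniqueness of $f$, it is symmetric for the Poincar\'e pairing, as $e$ is. Put $w=\exp(e)\exp(-f)\exp(e)$. The Hodge--Riemann relations say that $\langle u,v\rangle=(-1)^p\int u\cdot wv$ is an inner product on $R^p$.

Let $Y$ be multiplication by a class $y\in V$. Its adjoint for this inner product is $Y^*=-w^{-1}Yw$. Since $[e,Y]=0$ and $[\eta,Y]=2Y$, there is a map of $\fsl_2$-modules $\fsl_2\to\operatorname{End}(R)$ with $e\mapsto Y$. It sends $f=-w^{-1}ew$ to $Y^*$, and $\eta$ to $T:=[Y,f]$. Hence
$$[e,Y^*]=T,\qquad[T,e]=2Y .$$

Now differentiate along the line $\alpha+ty$. From $[e,f]=\eta$ we get $[e,f'+Y^*]=0$. Since $\operatorname{ad}e$ is injective on operators of negative degree, $f'=-Y^*$, and so $T'=-[Y,Y^*]$. Also $(e^j)'=\frac12[T,e^j]$, and $T$ is skew for the Poincar\'e pairing. Therefore
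\begin{align*}
(\log D_p)'&=\tfrac12\big(\tr T|_{R^{n-p}}-\tr T|_{R^p}\big)=-\tr T|_{R^p},\\
(\log D_p)''&=\tr\,[Y,Y^*]|_{R^p}=\|Y|_{R^{p-1}}\|^2-\|Y|_{R^p}\|^2,
\end{align*}
with Hilbert--Schmidt norms. The sum over $0\le p\le n/2$ telescopes, and gives $(\log D)''\le0$.

Thus $D\ge\min\{D(\alpha),D(\beta)\}$ on every segment $[\alpha,\beta]\subset C$. So the set of pairs $(\alpha,\beta)$ with $[\alpha,\beta]\subset C$ is closed in $C\times C$. It is also open and non-empty. Hence $C$ is convex.

Consequently $R$ is a polarized Hodge--Lefschetz module with polarizing cone $C$, in the sense of \cite[\S2]{Cat}. The mixed Lefschetz theorem and the mixed Hodge--Riemann relations \cite[\S4]{Cat} state, for $\alpha_i\in C$, that $\alpha_1\cdots\alpha_n\ne0$, and that $\int v^2\alpha_1\cdots\alpha_{n-2}<0$ for every nonzero $v\in V$ with $v\alpha_1\cdots\alpha_{n-1}=0$. As $C$ is connected and contains K\"ahler classes, $P$ is Lorentzian.
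\end{proof}

\begin{setup}\label{pfC}
{\bf Proof of Theorem \ref{ThC}.}
The group $L$ consists of automorphisms of the graded ring $H^*(X,\R)$ which preserve the Hodge decomposition and $P$. By Lemma \ref{cone}, the results above apply to $(V,C,P)$ and $\fs=\fz\oplus\bigoplus\fg_i$. Put $\{\lambda_1,\dots,\lambda_n\}=\Lambda(P)$. This multiset is $W$-stable and has sum zero.

Suppose that $\lambda_i(a)=0$ for all $i$, and let $\omega$ be a K\"ahler class. By Lemma \ref{wt} (3) for $\pm a$, the function $\int(e^{ta}\omega)\,\omega^{n-1}$ is bounded on $\R$. Since $\int(e^{ta}\omega)^2\omega^{n-2}>0$, the Hodge index theorem shows that $e^{ta}\omega$ is bounded. As $a$ is diagonalizable, $a\omega=0$. Then the $e^{ta}$ preserve the Hodge inner product of $\omega$ on $H^*(X,\R)$, so $a=0$. Hence $\Lambda(P)$ spans $\fa^*$.

Let $g\in G$. Write $g^*=g_h\theta$, where $g_h\in L$ is the hyperbolic part, and $\theta$ commutes with $g_h$ and has all eigenvalues of modulus one. Then $\theta$ preserves $C$, and $\|\theta^{\pm j}\|$ grows polynomially. So for some $c$ and all large $j$, both $j^c\omega-\theta^j\omega$ and $j^c\theta^j\omega-\omega$ lie in $C$. Thus $g^*$ may be replaced by $g_h$ in the limit defining $d_p(g)$. Conjugating $g_h$ to $e^a$ replaces $\omega$ by another element of $C$, and Lemma \ref{wt} (3) gives the formula. \qed
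\end{setup}

\begin{setup}
{\bf Proof of Theorem \ref{ThA}.}
(1) The inequality \eqref{main} is Lemma \ref{count} for $P$.

Suppose $0<\kappa<n$. A suitable multiple of $K_X$ or $-K_X$ defines a $G$-equivariant meromorphic map to a projective space, with image of dimension $\kappa$. The canonical resolution \cite{BM} of its graph is a compact K\"ahler manifold $\widetilde X$, on which $G$ acts and the map is holomorphic. Since $H^*(X,\R)\subset H^*(\widetilde X,\R)$, the factors $\fg_i$ for $X$ are among those for $\widetilde X$, and $r$ for $X$ is at most $r$ for $\widetilde X$. So the left side of \eqref{main} does not decrease, and we may assume $X=\widetilde X$.

The pullback $A$ of the hyperplane class is nef and $L$-invariant, and $Q:=A^\kappa P\ne0$. Thus $Q$ is an invariant Lorentzian form of degree $n-\kappa$, and $\Lambda(Q)$ is obtained from $\Lambda(P)$ by deleting $\kappa$ zeros. Apply Lemma \ref{count} to $Q$.

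(2) Let $L_u$ be the unipotent radical of $L$. Dividing $L/L_u$ by its maximal compact normal subgroup gives a surjection
$$\psi:L\to\R^r\times H_1\times\cdots\times H_k .$$
The elements of $\ker\psi$ have all eigenvalues of modulus one. As $G^*$ preserves the integral lattice, its Zariski closure is defined over $\mathbb Q$. Hence $L/L_u$ acts faithfully on the graded space of a rational filtration of $H^*(X,\R)$, and $G^*\cap L$ preserves a lattice in that space. So the image of $G^*\cap L$ in $L/L_u$ is discrete. It stays discrete modulo a compact normal subgroup.

(3) If $k\ge1$, then $G^*$ is not virtually solvable. By Tits' theorem \cite{Ti} it contains $\Z*\Z$, and so does $G$.

Let $k=0$. By the proof of (2), the image of $G^*\cap L$ in $L/L_u$ is an extension of an abelian group by a finite group. So $G^*$ is virtually solvable.

Identify $L/\ker\psi$ with $\fa=\fz$. The group $G^*$ acts on it by conjugation, and $L$ acts trivially. Maximal split tori are conjugate under $L$. Hence each element of $G^*$, multiplied by a suitable element of $L$, normalizes $\fa$, and it still preserves $C$ and $P$. So this action permutes $\Lambda(P)$. Since $\Lambda(P)$ spans $\fa^*$, the kernel $G_1\le G$ of the action has index at most $n!$.

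The group $G_1^*L/\ker\psi$ is a central extension of a finite group by the vector group $\fa$, so it splits. Hence $\psi$ extends to a homomorphism $G_1^*\to\fa$. Its image contains $\psi(G^*\cap L)$ with finite index. It is therefore discrete, and free abelian of rank at most $r$.

If $g^*\in L$, then its hyperbolic part is conjugate to $\exp\psi(g^*)$. Theorem \ref{ThC} then shows that $h(g)=0$ if and only if $\psi(g^*)=0$. Passing to powers, we get the same equivalence for all $g\in G_1$. So $N(G_1)$ is the kernel of the map $G_1\to\fa$. Finally, $r\le n-1$ by \eqref{main}. \qed
\end{setup}

\begin{setup}
{\bf Proof of Theorem \ref{ThB}.}
Let $E=\mathbb C/\Z[\sqrt{-1}]$. For $X=E^n$ and $G\le\GL_n(\Z[\sqrt{-1}])$, the group $L$ is isomorphic to the identity component of the real Zariski closure of $G$ in $\GL_n(\mathbb C)$.

(1) Necessity follows from \eqref{main}. For a standard $\fg$, put $\delta=\delta(\fg)$. There is a subgroup $\Gamma(\fg)\le\GL_\delta(\Z[\sqrt{-1}])$ which is a lattice in a group with Lie algebra $\fg$. In the split and complex cases, take the points over $\Z$, respectively $\Z[\sqrt{-1}]$, of the Chevalley group in its smallest representation. In the other cases, take the integral special orthogonal or unitary group of a diagonal form with entries $\pm1$. These lattices are Zariski dense by \cite{Bo}. Now let $\prod\Gamma(\fg_i)$ act on $\prod E^{\delta(\fg_i)}$, and trivially on a further power of $E$.

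(2) Let $\mathbf G\subset\operatorname{SL}_\delta$ be the Chevalley group of $\fg_1$, and let $F$ be a totally real field of degree $r+1$. The group $\mathcal O_F^\times\cdot\mathbf G(\mathcal O_F)$ acts on the torus $E^\delta\otimes_\Z\mathcal O_F$, of dimension $(r+1)\delta$. It has $r+1$ simple factors $\fg_1$, and $\dim\fz=r$ by Dirichlet's unit theorem. Take the product with $k-r-1$ copies of $(E^\delta,\Gamma(\fg_1))$.

(3) Pullback by a surjective endomorphism is an automorphism of the graded ring $H^*(X,\R)$ which preserves the Hodge decomposition. So $L$ preserves $C$ and the line $\R P$. The proof in \ref{pfC} that $\Lambda(P)$ spans $\fa^*$ is unchanged, and Lemma \ref{count} gives the inequality.

For $r=0$, equality holds in the example of (1). For $r\ge1$, take the product of the $E^{\delta(\fg_i)}$ and of $\max\{0,r-k\}$ copies of $E$. Distribute these $\max\{k,r\}$ factors into $r$ non-empty sets. The required semigroup is generated by the $\Gamma(\fg_i)$ and, for each set, by the map which doubles the factors in that set and fixes the others. \qed
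\end{setup}

\vskip 1pc
Lorentzian forms alone cannot give the least dimension of a complex representation for every real form. For example, the determinant of Hermitian $3\times3$ octonionic matrices is a Lorentzian cubic which is invariant under $E_{6(-26)}$. The following questions are left open.

\begin{question}\label{Q1}
In \eqref{main}, can $\delta(\fg_i)$ be replaced by the least dimension of a non-trivial complex representation of $\fg_i$, for every factor of real rank at least two?
\end{question}

\begin{question}
If all the $\fg_i$ are split, are $\lambda_1/2,\dots,\lambda_n/2$ the weights of a representation of $\fz\oplus\fg_1\oplus\cdots\oplus\fg_k$?
\end{question}

\end{document}
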